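\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathscr C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\ol}{\overline}
\newcommand{\pr}{\partial}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Taut foliations and Levi-flat hypersurfaces]{Taut foliations and Levi-flat hypersurfaces in K\"ahler surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a compact orientable Levi-flat CR three-manifold of class $\cC^1$ without invariant transverse measure embeds, after an arbitrarily small perturbation, as a real hypersurface in a K\"ahler surface. Consequently, a rational homology sphere is a $\cC^1$ Levi-flat hypersurface in a K\"ahler surface if and only if it carries a co-orientable taut foliation of class $\cC^1$. The proof solves the Levi equation on a closed manifold, with an ambient complex structure that depends on the unknown.
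\end{abstract}

\maketitle\tableofcontents

\section{Introduction and statement of the main results}

An abstract Levi-flat CR manifold is modelled on a real hypersurface foliated by complex hypersurfaces, and it is a basic question whether it actually is one. In higher codimension there is a satisfactory theory. Ohsawa and Sibony \cite{OS} embedded every compact Levi-flat manifold with a positive CR line bundle into a projective space, by maps of any finite regularity. Hsiao and Marinescu \cite{HM} derived this theorem from the asymptotics of the Szeg\H{o} kernel. They record as open the question whether flat circle bundles can be realized as \emph{hypersurfaces} of class $\cC^\ell$ for some finite $\ell$ \cite[Section 2.3]{HM}.

In codimension one the general existence theorem is that of Andreotti and Fredricks \cite{AF}, which requires real analyticity. Beyond it, most known results are obstructions. Barrett \cite{Ba} proved that the Reeb foliation of $S^3$ is not the Levi foliation of a smooth hypersurface. Barrett and Inaba \cite{BI} obtained restrictions on the topology of compact Levi-flat hypersurfaces, and further criteria for non-embeddability are in \cite{DS,KO}. In a K\"ahler surface the Levi foliation must be taut. Deroin and Dupont \cite{DD} studied the resulting constraints and constructed examples with many of Thurston's geometries.

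The purpose of this paper is to prove a converse to the tautness obstruction, with no analyticity assumption.

Let $X$ be a closed connected oriented three-manifold. A \emph{Levi-flat CR structure of class $\cC^1$} on $X$ is a pair $(\cF,J)$, where $\cF$ is a $\cC^1$ foliation by surfaces and $J$ is a continuous complex structure on $T\cF$. Locally the plaques are graphs $x=f(z,y)$, where $y$ labels the plaque, $f$ is $\cC^1$ and $f_y>0$. We write $(\cF_j,J_j)\to(\cF,J)$ if these functions can be chosen to converge in $\cC^1$, and $J_j\to J$ uniformly. A $\cC^1$ real hypersurface in a complex surface is \emph{Levi-flat} if its complex tangent lines are tangent to a $\cC^1$ foliation (cf.\ \cite{BF}). It then inherits such a structure. Invariant transverse measures are understood to be positive and non-zero.

\begin{thm}\label{t-main}
Let $(\cF,J)$ be a Levi-flat CR structure of class $\cC^1$ on $X$ such that $\cF$ has no invariant transverse measure. Then there are complex surfaces $Y_j$, diffeomorphic to $X\times\R$ and carrying exact K\"ahler forms, and $\cC^1$ embeddings $\iota_j:X\to Y_j$ such that:

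\noindent(i) $\iota_j(X)$ is a Levi-flat hypersurface of class $\cC^{1,\gamma_j}$ for some $\gamma_j>0$;

\noindent(ii) the Levi-flat CR structures induced on $X$ converge to $(\cF,J)$.
\end{thm}

The hypothesis on $\cF$ is satisfied by every compact Levi-flat hypersurface in an exact K\"ahler surface. This leads to a topological characterization. Recall that a foliation is taut if every leaf meets a closed transversal.

\begin{thm}\label{t-top}
(i) $X$ embeds as a $\cC^1$ Levi-flat hypersurface in a surface with an exact K\"ahler form if and only if it has a co-orientable $\cC^1$ foliation without invariant transverse measure. This holds, for instance, if $X$ has a smooth Anosov flow with co-orientable weak stable foliation.

\noindent(ii) A rational homology sphere embeds as a $\cC^1$ Levi-flat hypersurface in a K\"ahler surface if and only if it has a co-orientable taut foliation of class $\cC^1$.
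\end{thm}

Next let $M$ be a compact Riemann surface and $\rho:\pi_1(M)\to\operatorname{Diff}^1_+(S^1)$ a homomorphism. We give the leaves of $X_\rho=M\times_\rho S^1$ the complex structure lifted from $M$.

\begin{thm}\label{t-circle}
If $\rho$ preserves no probability measure, then $\rho$ is a $\cC^1$ limit of homomorphisms $\rho_j$ such that $X_{\rho_j}$ has a $\cC^1$ CR embedding as a real hypersurface in a K\"ahler surface.
\end{thm}

Thus, over curves and with $\ell=1$, the realization asked for in \cite{HM} exists for a dense set of the $\cC^1$ actions without invariant measure. We do not claim that a given structure can be realized without perturbation, or in class $\cC^2$. The surfaces $Y_j$ are not compact, so the results do not bear on Levi-flat hypersurfaces in $\mathbb{CP}^2$.

Here is an outline of the proof. We magnify $X$ by a factor $1/\e$ in the transverse direction. As $\e\to0$, a neighbourhood of each leaf approaches its normal bundle. Gaussian smoothing along a transverse flow then produces integrable complex structures on $X\times(-2,2)$ for which the zero section is almost Levi-flat. We look for a Levi-flat graph $v=u(x)$.

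The Levi equation has no ellipticity across the leaves, and there are two difficulties. High transverse frequencies are controlled by the positivity of the normal bundle, which gives a H\"older estimate for the slope of the graph. At low frequencies this same positivity defeats the maximum principle. We remedy this by letting the ambient complex structure depend on $u$ through a smoothing operator, chosen so that the linearized problem satisfies a Liouville theorem.

Several ingredients come from earlier work. The positivity rests on theorems of Deroin and Kleptsyn \cite{DK}; see also \cite{Ca,Zu}. Elliptic regularization of the Levi equation is used in \cite{ST,CLM}, and the use of adapted vector fields and of the arctangent of the slope follows \cite{CLM}. Our H\"older estimate is a doubling of variables in the spirit of \cite{IL}. The one-form along which we vary the complex structure is the one used by Zung \cite{Zu} to deform foliations into contact structures. For infinitesimal deformations of Levi-flat hypersurfaces see \cite{BIo}.

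Section \ref{s-prelim} fixes the transverse metric and the limiting models. The complex structures are built in Section \ref{s-cx}, and the Liouville theorem is proved in Section \ref{s-lin}. In Section \ref{s-levi} we solve the regularized Levi equation with uniform estimates. Section \ref{s-proof} contains the proofs of the three theorems.

\section{Preliminaries}\label{s-prelim}

Until the proof of Theorem \ref{t-main} is complete, $(\cF,J)$ satisfies its hypotheses.

\subsection{Smooth leaves and the transverse metric}
Fix a smooth vector field $T_0$ transverse to $\cF$. A covariant tensor is called \emph{horizontal} if it is annihilated by $T_0$. We use smooth flow boxes $(z,x)$ in which $T_0=\pr_x$, with plaques $x=f(z,y)$.

After a $\cC^1$ diffeomorphism preserving the orbits of $T_0$, we may assume that all $z$-derivatives of $f$ and $f_y$ exist and are continuous. Indeed, this property does not depend on the flow box. To achieve it, replace $f$ by $f+\chi(\tilde f-f)$ successively in finitely many boxes, where $\chi$ is a cut-off and $\tilde f$ is a mollification of $f$ in $z$. Each change is $\cC^1$ small. It establishes the property where $\chi=1$, and preserves it on a slightly smaller set where it already held.

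By uniform approximation and a diagonal argument we may also assume that $J$ comes from a smooth complex structure on $TX/\R T_0$. Let $g$ be a compatible smooth horizontal metric, $dA$ its area form, and $*$ its Hodge operator on horizontal one-forms. On a leaf $L$ it induces a metric $g_L$, with Laplacian $\Delta=\dv\nabla$.

Consider transverse metrics $\theta_0=e^{h(z,y)}dy$ such that all $z$-derivatives of the local weights $h$ are continuous. The leafwise differential $dh$ is globally defined, and $h$ is defined up to a constant on the universal cover of each leaf.

\begin{lem}\label{l-pos}
There are such a $\theta_0$ and constants $c_0>0$, $0<s<1$ with
\begin{equation}\label{e-pos}
\Delta h+s|\nabla h|^2\le-c_0\quad\text{on }X.
\end{equation}
\end{lem}

\begin{proof}
Start with the metric for which $\theta_0(T_0)=1$. A probability measure is harmonic if it annihilates $\Delta\psi$ for all $\psi$ with continuous leafwise derivatives of every order. Equivalently, it is invariant under the leafwise heat semigroup $D^t$ \cite{Ga}.

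We use the following consequence of \cite[Theorems 1.1 and B]{DK}. For a codimension one $\cC^1$ foliation of a compact manifold without invariant transverse measure, there are finitely many harmonic measures $\mu_i$, each with negative Lyapunov exponent, and functions $p_i\ge0$ with sum $1$, such that $D^t\psi\to\sum p_i\int\psi\,d\mu_i$ uniformly for every continuous $\psi$.

Hence every harmonic measure is a convex combination of the $\mu_i$. By Dynkin's formula the exponent of $\mu_i$ is $\int\Delta h\,d\mu_i$. So $\Delta h$ has negative integral against every harmonic measure. The Hahn--Banach theorem now gives $\psi$ with $\Delta h+\Delta\psi<0$ everywhere. Replace $\theta_0$ by $e^\psi\theta_0$ and take $s$ small.
\end{proof}

We fix $\theta_0$ and $s$, and put $k=1+s$.

\subsection{The models}
The universal covers of the leaves have injectivity radius bounded below. Their curvature and the form $dh$ are bounded together with all covariant derivatives. A \emph{model} is a complete oriented Riemannian surface $L$ with a function $h$ satisfying these same bounds and \eqref{e-pos}. Pointed models with $h=0$ at the base point form a sequentially compact family for smooth convergence on compact sets.

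On $L\times\R$ we use the coordinates $(z,t)$ and also $(z,y)$, where $t=e^hy$. Put
\[
T=\pr_t=e^{-h}\pr_y,\qquad \theta_\infty=dt-t\,dh=e^hdy .
\]
Norms on $L\times\R$ refer to $g_L+\theta_\infty^2$. The operators $\nabla$, $\dv$, $\Delta$ act in $z$ \emph{at fixed $y$}. We write $\|\cdot\|_m$ for the $\cC^m$ norm, with $\|u\|_1=\sup(|u|+|du|)$, and $[\,\cdot\,]_s$ for the H\"older seminorm along the orbits of $T$.

\begin{lem}\label{l-max}
Let $0\le\nu\le1$, let $b,p\ge0$ be functions on a model with $b$ bounded, and put $\mathcal A=\Delta+\nu T^2-b\nabla h\cdot\nabla-p$. Let $V$ be a $\cC^2$ function on $L\times\R$, or on $L$ if $\nu=0$. If $e^{-sh}V$ is bounded and $|\mathcal AV|\le K(1+p)e^{sh}$, then $|V|\le CKe^{sh}$, where $C$ depends only on $sc_0$.
\end{lem}

\begin{proof}
For $W=e^{-sh}V$ we have
\[
e^{-sh}\mathcal AV=\big(\Delta+\nu T^2+(2s-b)\nabla h\cdot\nabla\big)W-p'W,
\]
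with $p'\ge p+sc_0$ by \eqref{e-pos}. The operator in parentheses differs by a bounded drift from the Laplacian of a complete metric of bounded curvature, namely $g_L+\nu^{-1}\theta_\infty^2$ or $g_L$. Apply the Omori--Yau maximum principle \cite{Ya} to $\pm\Re W$ and $\pm\Im W$.
\end{proof}

\section{Complexification along a transverse flow}\label{s-cx}

\subsection{The transverse rescaling}

\begin{lem}\label{l-scale}
For small $\e>0$ there is a smooth real one-form $\theta=\theta_\e$ on $X$ such that $\e\theta(T_0)\to\theta_0(T_0)$ uniformly, with the following property. Let $\Phi_t$ be the flow of $T=T_0/\theta(T_0)$. For the universal cover $L$ of a leaf, define the local diffeomorphism $\pi_L:L\times\R\to X$ by $\pi_L(z,t)=\Phi_t(z)$. Then, as $\e\to0$,
\[
\pi_L^*\theta\to\theta_\infty,\qquad\pi_L^*g\to g_L
\]
in every $\cC^m$ norm on $L\times[-R,R]$, for every $R$, uniformly in $L$.
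\end{lem}

\begin{proof}
Take a partition of unity $\chi_i$ subordinate to finitely many flow boxes, and $\chi\in\cC_0^\infty(\R)$ with $\chi\ge0$ and $\chi=1$ on $[-1,1]$. In the $i$-th box, for each fixed $y\in\e\mathbb Z$, put
\[
n=\frac{x-f(z,y)}{\e f_y(z,y)},\qquad\theta_{i,y}=e^{h(z,y)}dn,\qquad\psi_{i,y}=\chi_i\,\chi(n).
\]
These are smooth in $(z,x)$, and $\sum\psi_{i,y}\ge1$ for small $\e$. Let $\theta=\sum\psi_{i,y}\theta_{i,y}/\sum\psi_{i,y}$.

Near the plaque labelled $y'$ write $x=f(z,y')+\e r$. For bounded $r$ only boundedly many terms contribute, all with $|y-y'|=O(\e)$. For them,
\[
n=\frac{y'-y}{\e}+\frac r{f_y(z,y')}+o(1)
\]
in every $\cC^m$ norm in $(z,r)$, by uniform continuity of the $z$-derivatives of $f_y$. Thus the $\psi_{i,y}$ have bounded derivatives. Moreover $\theta_{i,y}=d(ar)-ar\,dh+o(1)$, where $a=e^h/f_y=\theta_0(T_0)|_L$. The same expansion therefore holds for $\theta$. Since $T=\pr_r/\theta(\pr_r)$, we get $t=ar+o(1)$. This proves the assertions on $\theta$. The assertion on $g$ follows because $g$ is smooth and horizontal.
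\end{proof}

From now on norms on $X$ refer to $g_\e=g+\theta^2$. Every point lies on a leaf. So the curvature of $g_\e$ and the tensors $g,\theta,T$ are bounded with all their derivatives, uniformly in $\e$. The same is true of the horizontal form
\[
\lambda=-*\mathcal L_T\theta,\qquad\text{which satisfies}\quad\pi_L^*\lambda\to*dh .
\]

\subsection{The complex structures}
For a smooth covariant tensor $\alpha$ on $X$ and $\zeta\in\mathbb C$ set
\[
\alpha[\zeta]=(4\pi)^{-1/2}\int_\R e^{-(r-\zeta)^2/4}\,\Phi_r^*\alpha\,dr .
\]
Gronwall's inequality gives $\|\Phi_r^*\alpha\|_m\le C_me^{C_m|r|}\|\alpha\|_m$. Hence $\|\alpha[\zeta]\|_m\le C_m'\|\alpha\|_m$ for bounded $\zeta$, and the tails of the integral are uniformly small. In a chart $\pi_L$, the coefficients of $\alpha[iv]$ are smooth in $z$ and entire functions of $w=t+iv$. By Lemma \ref{l-scale},
\begin{equation}\label{e-conv}
\theta[iv]\to dt-w\,dh,\qquad g[iv]\to g_L,\qquad\lambda[iv]\to*dh .
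\end{equation}
Choose $\eta=\eta(\e)>0$, tending to $0$, which bounds the $\cC^{10}$ errors in Lemma \ref{l-scale} and in \eqref{e-conv} on $|t|,|v|\le2$.

Let $z$ be a local holomorphic coordinate on $L$; we always take it from a uniform atlas. For small $\e$, the quadratic form $g[iv]$ has a unique linear factor $dz+\mu\,d\bar z$ with $|\mu|<1$, and $\mu$ is holomorphic in $w$. The line spanned by this factor is globally defined on $Y=X\times(-2,2)$. Let $\Sigma$ be the positive multiple of $dz+\mu\,d\bar z$ with $\frac i2\Sigma\wedge\ol\Sigma=dA$. Given a smooth real function $\psi$ on $X$, put
\[
\vartheta=\theta+k\psi\lambda,\qquad\Theta=\vartheta[iv]+i\,dv .
\]

\begin{lem}\label{l-cx}
The forms $\Theta,\Sigma$ span the $(1,0)$-forms of an integrable complex structure $J_\psi$ on $Y$. There is $v_0>0$ such that $X\times(-v_0,v_0)$ has an exact K\"ahler form whenever $\e$ and $\|\psi\|_{10}$ are small.
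\end{lem}

\begin{proof}
Locally $\Theta-dw$ is horizontal, so $\Theta,\Sigma,\ol\Theta,\ol\Sigma$ are independent. The forms $\Theta$ and $dz+\mu\,d\bar z$, and their differentials, involve only $dz,d\bar z,dw$. A four-form in these three generators vanishes. This gives integrability.

The same argument shows that $\Gamma=\lambda[iv]$ satisfies $d\Gamma\wedge\Theta\wedge\Sigma=0$, that is, $\ol\pr\Gamma^{0,1}=0$. Hence
\[
\omega=-2\Re d\Gamma^{0,1}+i\pr\ol\pr v^2
\]
is a real exact $(1,1)$-form. For the limiting data in \eqref{e-conv} and $\psi=0$, its value along $v=0$ is $-\Delta h\,dA+\frac i2\Theta\wedge\ol\Theta$. This is uniformly positive by \eqref{e-pos}, and positivity persists for small $v$, $\e$ and $\psi$.
\end{proof}

The proof also shows that the structure equations have the form
\begin{equation}\label{e-str}
\begin{split}
d\Theta&=\Theta\wedge(b_1\Sigma+b_2\ol\Sigma)+ib_3\,\Sigma\wedge\ol\Sigma,\\
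d\Sigma&=\Theta\wedge(c_1\Sigma+c_2\ol\Sigma)+c_3\,\ol\Theta\wedge\Sigma+c_4\,\Sigma\wedge\ol\Sigma .
\end{split}
\end{equation}
For the limiting data and $\psi=0$ we have $b_1\Sigma+b_2\ol\Sigma=-dh$ and $b_3=0$. Also $\pr_\Sigma b_2-\bar c_4b_2=-\frac14\Delta h$, where $\pr_\Sigma b_2$ is the coefficient of $\Sigma$ in $db_2$. Therefore, for bounded $\|\psi\|_{10}$,
\begin{equation}\label{e-small}
b_1-\bar b_2,\quad b_3,\quad\Im(\pr_\Sigma b_2-\bar c_4b_2)\quad\text{are }O(\eta+\|\psi\|_{10})\text{ in }\cC^2 .
\end{equation}

We also need the first variation of $b_3$. If $\Theta=dw-w\,dh+F$ with $F$ horizontal, then modulo $\Theta$ and terms quadratic in $F$ we have $d\Theta=dF-dh\wedge F$. Thus, for the limiting data and along $v=0$, the part of $b_3$ linear in $\psi$ is
\begin{equation}\label{e-b3}
\tfrac k2\,e^h\dv\big(e^{-h}(\cG\psi)\nabla h\big),\qquad\text{where }\ \cG\psi=\psi[0]=\exp(T^2)\psi .
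\end{equation}

\section{A Liouville theorem for the model operator}\label{s-lin}

For a function $u$ on $L\times\R$ we write $U=e^{-h}u$, so that $Tu=U_y$. This section concerns the equation
\begin{equation}\label{e-lin}
\Delta U+\nu T^2U+k\dv\big(e^{-h}(\cG\psi)\nabla h\big)=0,\qquad0\le\nu\le1,
\end{equation}
understood in the sense of distributions.

\begin{thm}\label{t-liou}
If $u$ is bounded and Lipschitz, $[Tu]_s<\infty$, and \eqref{e-lin} holds with $\psi=u$, then $u=0$.
\end{thm}

\begin{proof}
The hypotheses give
\begin{equation}\label{e-U}
|U|+|\nabla U|\le Ce^{-h},\qquad|U_y(z,y+r)-U_y(z,y)|\le Ce^{sh}|r|^s .
\end{equation}
We show that the Fourier transform $\widehat U(z,\xi)$ in $y$ vanishes near any $\xi_0\ne0$. Adding a constant to $h$ and rescaling $y$, we may assume $|\xi_0|=1$.

The operator $\cG$ is the multiplier $m(h,\xi)=\exp(-e^{-2h}\xi^2)$. Put
\[
\Psi(x)=k\int_{-\infty}^x\exp(-e^{-2x'})\,dx'=k\max(x,0)+O(1),\qquad p=\nu e^{-2h} .
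\]
Then $\Psi'(h-\log|\xi|)=km(h,\xi)$. Let $\chi_\varrho$ be a cut-off equal to $1$ near $\xi_0$ and supported in $|\xi-\xi_0|\le\varrho<1/4$. With $D=-i\pr_y$, define
\[
V=\chi_\varrho(D)\,e^{\Psi(h-\log|D|)}\,U .
\]
On the Fourier side, with $\Psi=\Psi(h-\log|\xi|)$, equation \eqref{e-lin} reads $\dv\big(e^{-\Psi}\nabla(e^\Psi\widehat U)\big)=p\xi^2\widehat U$. Hence
\begin{equation}\label{e-V}
\Delta V=k\,\nabla h\cdot m(h,D)\nabla V+pD^2V .
\end{equation}
In particular $V$ is smooth, by elliptic regularity in $z$.

The kernel defining $V$ is a Schwartz function with vanishing moments, whose seminorms are $O(e^{\Psi(h)})$. By \eqref{e-U}, with constants depending on $\varrho$,
\[
|V|\le Ce^{\Psi(h)}\min(e^{-h},e^{sh}),\qquad|\nabla V|\le Ce^{\Psi(h)-h}.
\]
Put $\varpi=\min(1,e^{2h})$. Since $k=1+s$, the numbers
\[
K=\sup e^{-sh}|V|,\qquad K'=\sup\varpi e^{-sh}|\nabla V|
\]
are finite. From here on the constants do not depend on $\varrho$.

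Near $\xi_0$, the function $m$ and its $\xi$-derivatives are $O(\varpi)$. So \eqref{e-V} gives $|\Delta V|\le C(K'+pK)e^{sh}$. We apply the interior estimate $|\nabla V|\le C(r^{-1}\sup|V|+r\sup|\Delta V|)$ on balls of small radius $r$. As $\varpi p\le1$, it gives $K'\le Cr^{-1}K+CrK'$. Thus $K'\le CK$.

A multiplier which vanishes at $\xi_0$ and has bounded derivatives acts with norm $O(\varrho)$ on bounded functions with spectrum in $|\xi-\xi_0|\le\varrho$. Freezing the multipliers in \eqref{e-V} at $\xi_0$, we obtain
\[
\big|\Delta V-km(h,\xi_0)\nabla h\cdot\nabla V-pV\big|\le C\varrho K(1+p)e^{sh}.
\]
Lemma \ref{l-max}, applied on $L$ for each $y$, yields $K\le C\varrho K$. So $V=0$ for small $\varrho$.

It follows that the bounded function $U(z,\cdot)$ has spectrum in $\{0\}$, and is constant. Then $V=e^{kh}U$ satisfies $\Delta V=k\nabla h\cdot\nabla V$ and $|V|\le Ce^{sh}$. It vanishes by Lemma \ref{l-max}.
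\end{proof}

We shall use the theorem in the following stable form.

\begin{prop}\label{p-lin}
There is $\delta_0>0$ such that on no model, and for no $\nu\in[0,1]$, does \eqref{e-lin} have a solution with $u\in\cC^1$, $\psi\in\cC^\infty$ and
\[
\|u\|_1=1,\qquad[Tu]_s<\infty,\qquad\|\psi\|_1\le2,\qquad\|u-\psi\|_0\le\delta_0 .
\]
\end{prop}

\begin{proof}
Consider a solution satisfying the first three conditions, and write \eqref{e-lin} as $(\Delta+\nu T^2)U=e^{-h}Q$. Since $\nabla\cG\psi=\cG\nabla\psi-2(T^2\cG\psi)\nabla h$, the functions $Q,TQ,T^2Q$ are bounded by a uniform constant. For $r>0$, the difference $V=U_y(z,y+r)-U_y(z,y)$ therefore satisfies
\[
|(\Delta+\nu T^2)V|\le C\min(1,e^hr)\le Cr^se^{sh}.
\]
It is smooth if $\nu>0$, and smooth in $z$ if $\nu=0$. Also $e^{-sh}V$ is bounded. Lemma \ref{l-max} gives $[Tu]_s\le C$ with a uniform constant.

For small $r$ we now have
\[
|Tu|\le2r^{-1}\|u\|_0+Cr^s,\qquad e^h|\nabla U|\le C(r^{-1}\|u\|_0+r).
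\]
The second inequality is the interior gradient estimate. It is uniform in $\nu$, because a positive $\nu$ can be removed by rescaling $y$. As $\|u\|_1=1$, we conclude that $\|u\|_0\ge c>0$ uniformly.

Suppose there were such solutions with $\|u_j-\psi_j\|_0\to0$. Choose base points where $|u_j|\ge c/2$, and normalize $h=y=0$ there. A subsequence converges to a non-zero solution on a model with $\psi=u$. This contradicts Theorem \ref{t-liou}.
\end{proof}

Fix a small $\delta\le\delta_0$ and a radial mollifier $\chi\ge0$ supported in the unit ball. For $u\in\cC^0(X)$ let $Su(x)=\int_{T_xX}u(\exp_x\delta\xi)\chi(\xi)\,d\xi$, using the metric $g_\e$. The bounds on its curvature give, uniformly in $\e$,
\begin{equation}\label{e-S}
\|Su-u\|_0\le\delta\|u\|_1,\qquad\|Su\|_1\le2\|u\|_1,\qquad\|Su\|_m\le C_m\|u\|_0 .
\end{equation}

\section{The regularized Levi equation}\label{s-levi}

In this section constants are independent of small $\e$ and of $\nu\in(0,1]$, unless otherwise stated.

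\subsection{Structure equations of a graph}
Let $u$ be a real function on $X$ with $\|u\|_0<2$. We equip $Y$ with the complex structure $J_\psi$ for
\[
\psi=Su,
\]
and consider the graph $\iota(x)=(x,u(x))$. Functions on $Y$ are pulled back by $\iota$ without change of notation. Put
\[
\sigma=\iota^*\Sigma,\qquad A=\log(1+iTu),\qquad\varphi=\Im A=\arctan Tu .
\]
There are a unique real form $\tau$ with $\tau(T)=1$ and a unique function $q$ such that
\begin{equation}\label{e-tau}
\iota^*\Theta=e^A\tau+q\sigma .
\end{equation}
The forms $\tau$ and $q\sigma$ are globally defined, and $\ker\tau$ is the complex tangent line of the graph. Let $Z,\ol Z,T$ be the frame dual to $\sigma,\bar\sigma,\tau$. The real and imaginary parts of \eqref{e-tau} give
\begin{equation}\label{e-q}
\tau=\Re\vartheta[iu]-\Re(q\sigma),\qquad q=2i\big(Zu+(\Im\vartheta[iu])(Z)\big).
\end{equation}
Write
\[
d\tau=\tau\wedge B+i\Lambda\,\sigma\wedge\bar\sigma,\qquad B=\beta\sigma+\bar\beta\bar\sigma .
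\]
The real function $\Lambda$ is the Levi form. By \eqref{e-str},
\[
d\sigma=\tau\wedge(a_1\sigma+e^Ac_2\bar\sigma)+a_2\,\sigma\wedge\bar\sigma,
\]
where $a_1=e^Ac_1+e^{\bar A}c_3$ and $a_2=c_4+qc_2-\bar qc_3$. The function $a_0=2\Re a_1$ does not depend on $u$, since $\mathcal L_TdA=a_0\,dA$.

Differentiating \eqref{e-tau} and comparing coefficients, we find
\begin{align}
\bar\beta&=\ol ZA+b_2-qc_2,\label{e-I}\\
Tq&=e^A(2iZ\varphi+b_1-\bar b_2+\bar q\bar c_2)-a_1q,\label{e-II}\\
\ol Zq&=ie^A\Lambda+(a_2-b_2)q-ib_3 .\label{e-III}
\end{align}
The identity $d^2\tau=0$ reads
\begin{equation}\label{e-IV}
2\Im\big((Z-\bar a_2)\bar\beta\big)=T\Lambda+a_0\Lambda .
\end{equation}

We study the equation
\begin{equation}\label{e-levi}
\mathcal E_\nu(u):=2\Lambda+\nu T\varphi=0 .
\end{equation}
For fixed $\psi$, the form $\tau$ is a smooth function of $(x,u,du)$, so the equation is quasilinear. A variation $\dot u$ gives $\dot\tau(\ol Z)=ie^{-A}\ol Z\dot u$ to top order. Hence the principal part of the linearization is $\cos^2\varphi\,(4Z\ol Z+\nu T^2)$, and \eqref{e-levi} is elliptic.

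Introduce the real operator $\Delta_H=2(Z-\bar a_2)\ol Z+2(\ol Z-a_2)Z$. The structure equations give $(Z-\bar a_2)\ol Z=\frac14\Delta_H-\frac i2\Lambda T$. We insert \eqref{e-I} in \eqref{e-IV} and use $\Re A=-\log\cos\varphi$. For a solution of \eqref{e-levi} the result is
\begin{equation}\label{e-phi}
\Delta_H\varphi+\nu T^2\varphi+\nu\tan\varphi\,(T\varphi)^2+\nu a_0T\varphi=\Upsilon,
\end{equation}
where $\Upsilon=-4\Im\big((Z-\bar a_2)(b_2-qc_2)\big)$. Note that $\Upsilon$ is the sum of $-4\Im(\pr_\Sigma b_2-\bar c_4b_2)$ and a real linear expression in $q$ and $Zq$, whose coefficients are smooth functions of $(x,u,q)$.

\subsection{Estimates independent of $\nu$}
Define
\[
N=N(u,\nu)=\|u\|_0+\|\varphi\|_{\cC^2}+\|q\sigma\|_{\cC^1},
\]
where the last two norms, exceptionally, are those of the metric $\sigma\bar\sigma+\nu^{-1}\tau^2$. An orthonormal frame of this metric is given by $Z=\frac12(E_1-iE_2)$ and $E_3=\sqrt\nu\,T$.

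Let $u$ be a smooth solution with $N\le1$. Then $\Lambda T=-\frac12(E_3\varphi)E_3$. Together with \eqref{e-I}, this shows that the structure functions of the frame $(E_j)$, and their first derivatives along it, are bounded. So the norms in $N$ are equivalent to those defined by frame derivatives. By \eqref{e-q}, $\|u\|_1$ is comparable to $\|u\|_0+\|\varphi\|_0+\|q\|_0$.

\begin{lem}\label{l-ell}
For a solution with $N\le1$ we have $N\le C(\|u\|_1+\eta)$ and
\begin{equation}\label{e-Tq}
|Tq|+|T\Upsilon|\le C(N+\eta).
\end{equation}
Moreover, the functions $E_jq$ are uniformly $\frac12$-H\"older along curves tangent to $\ker\tau$.
\end{lem}

\begin{proof}
Near a point $x$ use the parametrization $\xi\mapsto\exp(\sum\xi_jE_j)x$. Along rays, the pulled back coframe solves a linear differential equation whose coefficients are the structure functions. On a ball of uniform radius it is therefore close to the Euclidean coframe and bounded in $\cC^1$.

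Put $\varphi_j=E_j\varphi$. The functions $\varphi_1,\varphi_2,\varphi_3,q$ satisfy a first order system. It consists of \eqref{e-phi}, the identities $E_i\varphi_j-E_j\varphi_i=[E_i,E_j]\varphi$, equation \eqref{e-III}, and \eqref{e-II} multiplied by $\sqrt\nu$. We regard it as a linear system with coefficients bounded in $\cC^1$. By \eqref{e-small} and \eqref{e-S}, its inhomogeneous terms are $O(\eta+\|u\|_0)$ in $\cC^1$.

The symbol is triangular. Its diagonal blocks are those of $(\ol Z,E_3)$ and of the div--curl system, so it is uniformly injective. The interior Schauder estimate bounds the $\cC^{1,1/2}$ norms of $\varphi_j$ and $q$ by
\[
C\Big(\sum_j\|\varphi_j\|_0+\|q\|_0+\|u\|_0+\eta\Big).
\]
Take the supremum over $x$ and use $\|\varphi_j\|_0\le CrN+Cr^{-1}\|\varphi\|_0$ with $r$ small. This proves the first and last assertions.

The bound on $Tq$ follows from \eqref{e-II}. Applying $Z$ to \eqref{e-II} gives the same bound for $ZTq$, hence for $TZq=ZTq+[T,Z]q$. The bound on $T\Upsilon$ now follows from the form of $\Upsilon$ and \eqref{e-small}.
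\end{proof}

So far $T\varphi$ is only known to be $O(\nu^{-1/2})$. The next lemma supplies the missing transverse regularity.

\begin{lem}\label{l-hol}
If $u$ is a solution and $N+\eta$ is small enough, then $[\varphi]_s\le C(N+\eta)$ and $\|u\|_{\cC^{1,s}}\le C(N+\eta)$.
\end{lem}

\begin{proof}
Let $K$ be the supremum of $r^{-s}|\varphi(\Phi_rx)-\varphi(x)|$ over $x\in X$ and $0<r\le1$. We may assume $K>0$. Since $\varphi$ is smooth and $s<1$, the supremum is attained. If it is attained at $r=1$, then $K\le2N$.

Otherwise work in a chart $\pi_L$ in which the extremal points are $x=(z_0,0)$ and $x'=(z_0,r_0)$, with $0<r_0<1$. On the space of triples $(z,t,t')$ put
\[
r=t'-t,\qquad F=\pm\big(\varphi(z,t')-\varphi(z,t)\big).
\]
For a suitable sign, $F-Kr^s$ has a local maximum, equal to $0$, at $(z_0,0,r_0)$.

Let $P_j=\pr_{z_j}+p_j\pr_t$, $j=1,2$, be the lifts to $\ker\tau$ of the real coordinate fields. Then $\pr_tp_j=-B_j$, where $B_j=B(P_j)$. Write
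\[
\Delta_H=\sum g^{ij}P_iP_j+\sum g^jP_j,
\]
with $(g^{ij})$ symmetric and positive. The coefficients are smooth functions of $(z,t,u,q)$. By \eqref{e-Tq} they are uniformly Lipschitz in $t$. They differ from the coefficients of the Laplacian of $L$ by $O(N+\eta)$. Define
\begin{gather*}
\hat P_j=\pr_{z_j}+p_j(z,t)\pr_t+p_j(z,t')\pr_{t'},\\
\mathcal D=\sum g^{ij}(x)\hat P_i\hat P_j+\sum g^j(x)\hat P_j+\nu(\pr_t+\pr_{t'})^2 .
\end{gather*}
Differentiation under the integral sign gives
\[
\hat P_jr=-\int_t^{t'}B_j,\qquad\hat P_i\hat P_jr=\int_t^{t'}(B_iB_j-P_iB_j).
\]
By \eqref{e-I}, $B_j=-\pr_jh+O(N+\eta)$ and $P_iB_j=-\pr_i\pr_jh+O(N+\eta)$. At the maximum point we thus have
\[
\mathcal Dr^s=sr^s\big(\Delta h+s|\nabla h|^2+O(N+\eta)\big)\le-\tfrac12sc_0r^s .
\]

At that point $(\pr_t+\pr_{t'})F=0$, so $T\varphi(x)=T\varphi(x')$. Subtract the equations \eqref{e-phi} at $x$ and $x'$, and use \eqref{e-Tq} and $\sqrt\nu\,|T\varphi|\le N$. This gives
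\[
|\mathcal DF|\le CN^2|F|+C(N+\eta)r .
\]
Since $\mathcal D(F-Kr^s)\le0$ and $F=Kr^s$, we obtain $\frac12sc_0K\le CN^2K+C(N+\eta)$. The first estimate follows.

Finally, $\varphi$ has Lipschitz constant $O(N)$ along $\ker\tau$, and $q$ has Lipschitz constant $O(N+\eta)$ in all directions. Two nearby points are joined by a curve tangent to $\ker\tau$ followed by an orbit segment of $T$, of total length comparable to their distance. The second estimate now follows from \eqref{e-q} and $Tu=\tan\varphi$.
\end{proof}

\begin{prop}\label{p-gap}
There are $\kappa,C>0$ such that, for small $\e$ and all $\nu\in(0,1]$, every solution of \eqref{e-levi} with $N\le\kappa$ satisfies $N\le C\eta$.
\end{prop}

\begin{proof}
Otherwise there are $\e_j\to0$, $\nu_j\to\nu\in[0,1]$ and solutions $u_j$ with $N_j\to0$ and $\eta_j/N_j\to0$. Put $m_j=\|u_j\|_1$. By Lemma \ref{l-ell}, $m_j$ is comparable to $N_j$.

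Pull back by charts $\pi_{L_j}$ centred at points where $m_j$ is attained. By Lemma \ref{l-hol} and \eqref{e-S}, along a subsequence the $L_j$ converge to a model and
\[
u_j/m_j\to u\ \text{ in }\cC^1_{\rm loc},\qquad Su_j/m_j\to\psi\ \text{ in }\cC^\infty_{\rm loc}.
\]
The pair $(u,\psi)$ satisfies the four conditions of Proposition \ref{p-lin}.

The functions $q_j/m_j$ are locally uniformly Lipschitz. By \eqref{e-q} and \eqref{e-conv} they converge to $2ie^hZU$, where $Z$ now differentiates at fixed $y$. The imaginary part of \eqref{e-III}, combined with \eqref{e-levi}, is
\[
2\Im\big((\ol Z-a_2+b_2)q\big)+2\Re b_3+\nu T\varphi=0 .
\]
Divide by $m_j$ and pass to the limit in distributions. Since $b_2\to-\ol Zh$, the first term tends to $e^h\Delta U$. The limit of $b_3/m_j$ is \eqref{e-b3}, because $\eta_j/m_j\to0$ and $m_j\to0$. The last term tends to $\nu e^hT^2U$. So $(u,\psi)$ solves \eqref{e-lin}, contrary to Proposition \ref{p-lin}.
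\end{proof}

\subsection{Existence}

\begin{thm}\label{t-exist}
For small $\e$ and every $\nu\in(0,1]$, equation \eqref{e-levi} has a smooth solution $u_\nu$ with $N(u_\nu,\nu)\le C\eta$.
\end{thm}

\begin{proof}
First let $\nu=1$. The map $\mathcal E_1:\cC^{2,1/2}\to\cC^{0,1/2}$ has uniformly bounded second derivative near $0$, and $\mathcal E_1(0)=O(\eta)$ in $\cC^2$. Its differential $\mathcal P_\e$ at $0$ is a uniformly elliptic scalar operator plus a compact operator factoring through $S$. It therefore has index zero.

We claim that $\|u\|_{\cC^{2,1/2}}\le C\|\mathcal P_\e u\|_{\cC^{0,1/2}}$ for small $\e$. If not, Schauder estimates provide $\e_j\to0$ and functions $u_j$, bounded in $\cC^{2,1/2}$, with $\|u_j\|_1=1$ and $\mathcal P_{\e_j}u_j\to0$. Passing to the limit as in the preceding proof, we contradict Proposition \ref{p-lin}.

By the inverse function theorem, $\mathcal E_1$ has exactly one zero in a ball of $\cC^{2,1/2}$ of radius independent of $\e$. This zero is non-degenerate, and Schauder estimates show that it is $O(\eta)$ in $\cC^3$. Conversely, a zero with $N\le\kappa$ is $O(\eta)$ in $\cC^2$ by Proposition \ref{p-gap}, hence also in $\cC^{2,1/2}$. So for small $\e$ there is exactly one zero with $N<\kappa$.

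Now fix such an $\e$, with $C\eta<\kappa$. Write $\mathcal E_\nu(u)=\mathsf a[u]\cdot\nabla^2u+\mathsf b[u]$, where $\nabla^2$ is the Hessian of $g_\e$. Let $\mathcal K_\nu(u)$ be the solution $u'$ of
\[
\mathsf a[u]\cdot\nabla^2u'-u'=-\mathsf b[u]-u .
\]
This map is continuous in $(u,\nu)$, and compact on bounded subsets of $\{\|u\|_0<1\}\subset\cC^{3,1/2}$ for $\nu$ bounded away from $0$. Its fixed points are the solutions of \eqref{e-levi}, and they are smooth.

Let $\nu_0>0$. The solutions with $N\le\kappa$ and $\nu\in[\nu_0,1]$ are bounded in $\cC^2$, hence in every $\cC^m$, with bounds depending on $\nu_0$. They form a compact set. By Proposition \ref{p-gap} this set lies in the open set $\{N<\kappa\}$. Their total Leray--Schauder index is therefore independent of $\nu$ \cite{LS}. It equals $\pm1$ at $\nu=1$, so a solution exists at $\nu_0$.
\end{proof}

\section{The embedding theorems}\label{s-proof}

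\begin{proof}[Proof of Theorem \ref{t-main}]
Fix a small $\e$ and let $u_\nu$ be as in Theorem \ref{t-exist}. These functions are bounded in $\cC^{1,s}$ by Lemma \ref{l-hol}. We claim that the forms $\tau_\nu$ are bounded in $\cC^{1,\gamma}$, where $\gamma=s/3$.

Take two points at distance $r$ on an orbit of $T$, and follow $P_j$ from both for a time $\ell$. Since $B$ is bounded, the two curves remain within distance $Cr$. Comparing difference quotients, we see that the values of $P_j\varphi$ at the two points differ by at most $C(r^s/\ell+\ell)$. By Lemma \ref{l-ell}, those of $P_jq$ differ by at most $C(r/\ell+\ell^{1/2})$. Optimizing in $\ell$ shows that $P_j\varphi$ and $P_jq$ are bounded in $\cC^{0,\gamma}$. By \eqref{e-II} so is $Tq$. The claim follows from \eqref{e-q}.

Along a sequence $\nu\to0$ we thus have $u_\nu\to u$ and $\tau_\nu\to\tau$ in $\cC^1$, and $Su_\nu\to Su$ in $\cC^\infty$. The graph of $u$ is a $\cC^{1,s}$ hypersurface in $(Y,J_{Su})$, with complex tangent $\ker\tau$. Since $|\Lambda_\nu|\le\sqrt\nu\,N$, we have $\tau\wedge d\tau=0$. By the Frobenius theorem, $\ker\tau$ defines a $\cC^1$ foliation $\cF_\e$. So the graph is Levi-flat. As $\|u\|_0=O(\eta)$, it lies in the exact K\"ahler surface $X\times(-v_0,v_0)$ of Lemma \ref{l-cx}.

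It remains to let $\e\to0$. By \eqref{e-q} and Lemma \ref{l-scale}, the restriction of $\tau$ to $T\cF$ is $O(\eta)$, whereas $\e\tau(T_0)\to\theta_0(T_0)$. Hence $T\cF_\e\to T\cF$ uniformly. The leafwise complex structures converge by \eqref{e-conv}.

In a flow box write the plaques of $\cF_\e$ as $x=f_\e(z,y)$, normalized by $f_\e(z_0,y)=f(z_0,y)$. Since $\cF$ has a $\cC^1$ first integral there, $f_\e$ and its first $z$-derivatives converge locally uniformly to those of $f$. Measured by $\tau$, the derivative of the holonomy of $\cF_\e$ along a path is $\exp(-\int B)$. By \eqref{e-I}, $B\to-dh$ uniformly. The corresponding derivative for $\cF$, measured by $\theta_0$, is $\exp\int dh$. Therefore $\pr_yf_\e\to\pr_yf$.

Composing with the $\cC^1$ diffeomorphism of Section \ref{s-prelim} gives the required embeddings.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-top}]
An invariant transverse measure on a compact Levi-flat hypersurface defines a non-zero closed positive current of compact support. Its value on a K\"ahler form is positive, so that form cannot be exact near the hypersurface. Together with Theorem \ref{t-main}, this proves the equivalence in (i).

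An Anosov flow on $X$ has a $\cC^1$ weak stable foliation \cite{HPS}. The flow preserves each leaf, and hence the current of any invariant transverse measure. It also contracts leafwise area exponentially. So there is no such measure.

Now suppose that $H_2(X,\R)=0$. An invariant transverse measure of a co-oriented taut foliation would give a homology class having positive intersection with a closed transversal. This is impossible, so (i) applies. Conversely, let $X$ be Levi-flat in a K\"ahler surface. The K\"ahler form is exact near $X$, so there is no invariant transverse measure. In particular there is no compact leaf. Every non-compact leaf meets a closed transversal, and thus the foliation is taut.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-circle}]
Invariant transverse measures on $X_\rho$ correspond to $\rho$-invariant measures on $S^1$, so there are none. Identify $X_\rho$ with a smooth circle bundle over $M$ by a $\cC^1$ bundle isomorphism. Carry out the construction with $T_0$ tangent to the fibres and with $g$ the pull-back of a conformal metric on $M$.

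Then $g[iv]=g$, so the projection $Y\to M$ is holomorphic. The foliation $\cF_\e$ is transverse to the fibres, and its leaves carry the complex structure lifted from $M$. Hence the graph is CR isomorphic to $X_{\rho_\e}$, where $\rho_\e$ is the holonomy of $\cF_\e$. The $\cC^1$ convergence of the plaques gives $\rho_\e\to\rho$.
\end{proof}

\end{document}
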